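# Large waves at the threshold of modulation instability: a sharp growth law for a derivative nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known rogue waves of the mixed Chen-Lee-Liu derivative nonlinear Schrödinger equation (CLL-NLS) require a modulationally unstable background. We study the marginal plane wave, whose linearized equation is the free Schrödinger equation. Using the Darboux transformation (DT), we construct solutions that start arbitrarily close to this wave and later exceed $2N+1$ times its amplitude, for every $N$. We then prove that no solution can do this essentially faster: the greatest height reached within time $T$ from an integrable perturbation of size $\varepsilon$ is comparable to $1+\varepsilon^{2/3}T^{1/3}$. We also construct a single unbounded solution that comes arbitrarily close to this rate. Strictly on the stable side of the threshold, small perturbations of the amplitude stay small for all time.

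**Keywords:** Chen-Lee-Liu equation, Darboux transformation, rogue waves, self-steepening, nonlinear instability

## 1. Introduction

The Peregrine solution of the nonlinear Schrödinger equation (NLS) and its higher-order versions are the standard models of rogue waves (RWs) [1, 2]. Their origin is usually traced to baseband modulation instability. Baronio et al. [3] found in several integrable models that RW solutions exist only when this instability is present, and observed numerically that only then does a weak perturbation excite them.

Adding the self-steepening effect (SSE) to the NLS gives the CLL-NLS [4, 5]

$$
ir_t+r_{xx}+|r|^2r-i|r|^2r_x=0. \tag{1.1}
$$

It has the plane waves $r=ce^{-i(ax+bt)}$, with $c>0$ and $b=a^2+(a-1)c^2$. A small relative perturbation $p$ obeys

$$
ip_t+p_{xx}-i(2a+c^2)p_x+(1-a)c^2(p+\bar p)=0. \tag{1.2}
$$

The SSE thus creates a threshold that the NLS lacks: the wave is modulationally unstable exactly when $a<1$. At $a=1$, equation (1.2) preserves every $H^s$ norm.

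For $a<1$, the first-order RW was found in [6]. Zhang, Guo, Chabchoub and He [7] derived the $n$-fold DT and RWs of every order, with heights $3c,5c,7c,9c$ at the first four orders. Yang, Chen and Yang [8] gave the general rational family. They noted that the first-order RW degenerates into an algebraic soliton at the threshold, where the RWs of their family cease to exist. Chen and Pelinovsky [9] found a similar degeneration on stable periodic backgrounds. Amplitude bounds are known for finite-gap solutions [10], and local well-posedness on nonzero backgrounds is studied in [11]. To our knowledge, it has not been determined whether small perturbations of the marginal wave can become large.

In this paper we show that they can, and we determine how fast. Our waves are recurrent rather than doubly localized, so they do not conflict with [8]. They do show that linear instability is not needed to excite an arbitrarily high wave from a weak perturbation. The matching upper bound concerns all smooth localized perturbations of small size, whether or not they come from a DT.

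Several ingredients are classical. Multi-breathers on a nonzero background and their Darboux construction are known [7, 12, 13]. Our alternating signs are those of even reflectionless potentials [14], and refocusing by commensurate frequencies goes back to [15]. Replacing the Jost solutions by an entire solution near a singular point is an idea of Bilman and Miller [16]. Building unbounded orbits from separated scales is in the spirit of [17]. The new parts are the estimates uniform in the order and the upper bound.

Section 2 states the results and Section 3 derives the DT. Section 4 constructs the large waves, and Section 5 proves the upper bounds.

## 2. The growth law for the CLL-NLS

Write $r=ue^{-i(ax+bt)}$. We call a smooth solution *admissible* on $[0,T]$ if $u_x(\cdot,t)$ is a Schwartz function, uniformly in $t$, and $|u|\to c$ as $x\to\pm\infty$. The two limits of $u$ may have different phases. By (1.1), they do not depend on $t$. The *size* of the initial perturbation is

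$$
\mathcal N=\big\||u|-c\big\|_{L^1}+\|u_x\|_{L^1}+\|u_{xx}\|_{L^1}\qquad\text{at }t=0 .
$$

Let $\mathcal H(\varepsilon,T)$ be the supremum of $|r|$ on $\mathbb R\times[0,T]$ over all admissible solutions with $\mathcal N\le\varepsilon$.

**Theorem 2.1.** *Let $a=1$. There are $\varepsilon_0,C>0$, depending only on $c$, such that for all $0<\varepsilon\le\varepsilon_0$ and $T>0$,*

$$
C^{-1}\big(1+\varepsilon^{2/3}T^{1/3}\big)\le \mathcal H(\varepsilon,T)\le C\big(1+\varepsilon^{2/3}T^{1/3}\big).
$$

So the shortest time in which a wave of large height $h$ can form is of order $h^3/\varepsilon^2$. The lower bound comes from explicit solutions.

**Theorem 2.2.** *Let $a=1$, $N\ge1$, and let $N^3/T$ be smaller than a constant depending only on $c$. There is an explicit global admissible solution with $\sup_x|r(x,T)|>(2N+1)c$ and, for every $m\ge1$,*

$$
\big\||u|-c\big\|_{L^1}+\sum_{n=1}^m\|\partial_x^nu\|_{L^1}\le C(m,c)\,N^{3/2}T^{-1/2}\qquad\text{at }t=0 .
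$$

*The function $u$ is $2T$-periodic in time at fixed $x+(2+c^2)t$.*

**Theorem 2.3.** *Let $a=1$, $0<\varepsilon\le\varepsilon_0$, and let $\delta(t)>0$ tend to $0$ as $t\to\infty$. There is a smooth solution of (1.1) on $\mathbb R^2$ with $\mathcal N\le\varepsilon$ such that*

$$
\|r(\cdot,t)\|_\infty\le C(1+\varepsilon^{2/3}t^{1/3})\quad(t\ge0),\qquad
\limsup_{t\to\infty}\frac{\|r(\cdot,t)\|_\infty}{\delta(t)\,t^{1/3}}=\infty .
$$

**Theorem 2.4.** *Let $a>1$. There are $\varepsilon_0,C>0$, depending only on $a$ and $c$, such that every admissible solution with $\mathcal N\le\varepsilon\le\varepsilon_0$ satisfies $\big||r|-c\big|\le C\varepsilon$ throughout its interval of existence.*

## 3. Derivation of the $(2N+1)$-fold DT

### 3.1. The Lax pair

For $a=1$, put $r=\frac c2e^{-i(x+t)}U(y,\tau)$, with $y=\frac{c^2}4(x+2t)$ and $\tau=\frac{c^4}{16}t$. This changes only the constants in the theorems. Writing $t$ again for $\tau$, we obtain

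$$
iU_t+U_{yy}-i|U|^2U_y=0,\qquad |U|\to2\quad(y\to\pm\infty). \tag{3.1}
$$

Until Section 5.3, $C$ denotes absolute constants, and $\sigma_1,\sigma_3$ are Pauli matrices. With $\lambda=i\beta$, the Lax pair of [7] becomes $\Phi_y=X\Phi$, $\Phi_t=V\Phi$, where

$$
X=\begin{pmatrix}-i(\beta^2+\frac14|U|^2)&i\beta U\\-i\beta\bar U&i(\beta^2+\frac14|U|^2)\end{pmatrix},
$$

$$
V=\big(2\beta^2+\tfrac12|U|^2\big)X-\beta\begin{pmatrix}0&U_y\\ \bar U_y&0\end{pmatrix}+\tfrac14(\bar UU_y-U\bar U_y)\sigma_3 .
$$

For any smooth $U$, with $\mathcal R=U_t-iU_{yy}-|U|^2U_y$,

$$
X_t-V_y+[X,V]=i\beta\begin{pmatrix}0&\mathcal R\\-\bar{\mathcal R}&0\end{pmatrix}-\tfrac i2\operatorname{Re}(\bar U\mathcal R)\,\sigma_3 . \tag{3.2}
$$

If $\Phi(\beta)=(f,g)^T$ is a solution, so is $\sigma_1\overline{\Phi(\bar\beta)}$. For real $\beta$ both equations conserve $|f|^2-|g|^2$. For imaginary $\beta$ they are unitary.

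### 3.2. The $(2N+1)$-fold DT

Given $\mathcal K=\{0<\kappa_1<\dots<\kappa_N\}$, set $\xi=y+4t$, $\beta_0=\gamma_0=1$, and

$$
\beta_{\pm j}=\sqrt{1\pm i\kappa_j},\qquad \gamma_{\pm j}=(-1)^je^{\mp2\kappa_j\xi-4i\kappa_j^2t},\qquad \Pi=\prod_{|j|\le N}\beta_j>0 .
$$

Consider polynomials $A(z),B(z)$ of degree at most $N$, with $z^N$-coefficients $A_N,B_N$, such that

$$
\beta_jA(\beta_j^2)=\gamma_jB(\beta_j^2),\qquad |j|\le N. \tag{3.3}
$$

We write $A^*(z)=\overline{A(\bar z)}$.

**Lemma 3.1.** *The solutions of (3.3) form a one-dimensional space, and $B(0)\ne0$ for a nonzero solution. The function*

$$
U_{\mathcal K}=2\Pi\,\frac{B_N}{B(0)} \tag{3.4}
$$

*is a global admissible solution of (3.1).*

*Proof.* Conjugating the equation with index $-j$ gives

$$
B^*(\beta_j^2)=\gamma_j\beta_jA^*(\beta_j^2). \tag{3.5}
$$

Hence $zAA^*-BB^*=|A_N|^2\prod_{|j|\le N}(z-\beta_j^2)$. If $A_N=0$, taking $z<0$ gives $A=B=0$. Since there are $2N+1$ equations in $2N+2$ unknowns, the solution space is one-dimensional. At $z=0$ we get $|B(0)|=\Pi|A_N|\neq0$. So $U=U_{\mathcal K}$ is smooth.

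As $\xi\to+\infty$, the system tends to $A(\beta_j^2)=B(\beta_{-j}^2)=0$ for $j\ge1$, together with $A(1)=B(1)$. This limit has full rank. Therefore $U$ tends exponentially, with all derivatives, to the constant $2\Pi/\prod_{j\ge1}(-\beta_{-j}^2)$, which has modulus $2$. The limit $\xi\to-\infty$ is analogous.

It remains to verify (3.1). Replace $B$ by $e^{-2iy-4it}B$. This leaves (3.4) unchanged and turns $\gamma_j$ into $(-1)^je^{2i\theta(\beta_j)}$, where $\theta=\beta^2y+2\beta^4t$. Normalize locally by $A_NB(0)=\Pi$, so that $|A_N|=1$ and $U=2A_NB_N$. With $z=\beta^2$, define

$$
D=\begin{pmatrix}\beta A&B\\B^*&\beta A^*\end{pmatrix},\qquad \Phi=De^{-i\theta\sigma_3}.
$$

The determinant of $\Phi$ is independent of $(y,t)$ and has simple zeros $\pm\beta_j$. By (3.3) and (3.5), the kernels there are independent of $(y,t)$. Thus $\tilde X=\Phi_y\Phi^{-1}$ and $\tilde V=\Phi_t\Phi^{-1}$ are traceless polynomials in $\beta$. Their diagonals are even, their off-diagonal entries are odd, and they have the conjugation symmetry of $X$ and $V$.

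The first row of $\tilde X$ has the form $(-iz+h,\ i\beta U')$, and $\Phi_y=\tilde X\Phi$ gives

$$
A_y=hA+iU'B^*,\qquad B_y=(h-2iz)B+izU'A^* .
$$

The coefficient of $z^{N+1}$ gives $U'=U$. Then $\partial_y\log A_N=h+\frac i2|U|^2$ and $\partial_y\log B(0)=h$. These add to zero, so $h=-\frac i4|U|^2$ and $\tilde X=X$.

Next, $\tilde V-2zX=(D_t-2zD_y)D^{-1}$ has degree at most two in $\beta$. Its $\beta^2$-coefficient is $-\frac i2|U|^2\sigma_3$, as for $V-2zX$. Hence $\tilde V=V+\beta F+ig\sigma_3$, with $F$ off-diagonal and $g$ real. Insert this into $X_t-\tilde V_y+[X,\tilde V]=0$ and use (3.2). The powers $\beta^3$, $\beta$, $1$ give in turn $F=0$, $\mathcal R=2igU$ and $g_y=0$. Letting $y\to\infty$ shows that $g=0$. ∎

## 4. Exact solutions of the CLL-NLS at the threshold

### 4.1. First-order solution and exact heights

For $N=1$, with $\kappa=\kappa_1$ and $\beta_1=p+iq$, formula (3.4) reads

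$$
U=-2\,\frac{|\beta_1|^2e^{4i\kappa^2t}+p\cosh2\kappa\xi+iq\sinh2\kappa\xi}{e^{4i\kappa^2t}+p\cosh2\kappa\xi-iq\sinh2\kappa\xi}.
$$

At $\xi=0$ its modulus is $2(2p-1)$ for $t=0$ and $2(2p+1)$ for $t=\pi/4\kappa^2$. As $\kappa\to0$, these values tend to $2$ and $6$.

**Lemma 4.1.** *Suppose that $4\kappa_j^2T/\pi$ is an integer of the same parity as $j$, for every $j$. Then at $\xi=0$, $t=T$,*

$$
U_{\mathcal K}=2+4\sum_{j=1}^N\operatorname{Re}\sqrt{1+i\kappa_j}>2(2N+1).
$$

*Proof.* All $\gamma_j$ equal $1$, so we may take $\beta A(\beta^2)-B(\beta^2)=\prod_{|j|\le N}(\beta-\beta_j)$. Then $B_N=\sum_{|j|\le N}\beta_j$ and $B(0)=\Pi$. ∎

### 4.2. Higher-order solutions

We now show that $U_{\mathcal K}$ starts close to the background, with constants independent of $N$. Put $\Sigma=\sum\kappa_j$ and $z=1+is$, so that the nodes of (3.3) are $s=0,\pm\kappa_j$. With $\omega(s)=\prod_j(s+\kappa_j)$, we look for

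$$
A=\omega(s)\mathcal A(s),\quad B=\omega(-s)\mathcal B(-s),\qquad \mathcal A=\mathcal E+s\mathcal O,\quad \mathcal B=\mathcal E-s\mathcal O,
$$

$$
\mathcal E(s)=1+\sum_l\frac{e_l}{s+\kappa_l},\qquad \mathcal O(s)=\sum_l\frac{o_l}{s+\kappa_l}.
$$

**Lemma 4.2.** *There is an absolute constant $\Sigma_0>0$ such that, if $\Sigma(1+|t|)\le\Sigma_0$, then (3.3) has a solution of this form and the following hold.*

*(a) For $n\ge0$ and $2\Sigma\le|s|\le\infty$, $\ |\partial_\xi^n(\mathcal A-1)|+|\partial_\xi^n(\mathcal B-1)|\le C_n\Sigma(1+|s|^{-1})$.*

*(b) At $t=0$, $\ \big\||U_{\mathcal K}|-2\big\|_{L^1}+\sum_{n=1}^m\|\partial_y^nU_{\mathcal K}\|_{L^1}\le C_m\Sigma$.*

*Proof.* **The linear system.** The equation $j=0$ holds automatically. Since $\omega'(-\kappa_j)$ has sign $(-1)^{j-1}$, the others become

$$
\mathcal A(\kappa_j)=-p_jd_j(e_j+\kappa_jo_j),\qquad \mathcal B(\kappa_j)=-q_jd_j(e_j-\kappa_jo_j),
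$$

where

$$
d_j=e^{-2\kappa_j\xi}\frac{|\omega'(-\kappa_j)|}{\omega(\kappa_j)}>0,\qquad p_j=\beta_j^{-1}e^{-4i\kappa_j^2t},\qquad q_j=\bar\beta_je^{4i\kappa_j^2t}.
$$

Let $\kappa,d,p,q$ denote the corresponding diagonal matrices, $\Gamma_{jl}=1/(\kappa_j+\kappa_l)$, and $\mathbf 1=(1,\dots,1)^T$. Take the half-sum of the two equations, and their half-difference divided by $\kappa_j$. We obtain

$$
M\binom eo=-\binom{\mathbf 1}0,\qquad M=M_0+hRh,\qquad R=\begin{pmatrix}\frac{p+q-2}{2\kappa}&\frac{p-q}2\\[2pt] \frac{p-q}{2\kappa^2}&\frac{p+q-2}{2\kappa}\end{pmatrix},
$$

with $M_0=(\Gamma+d)\oplus(\Gamma+d)$ and $h=\sqrt{\kappa d}\oplus\sqrt{\kappa d}$. Because $|\beta_j|^2=1+O(\kappa_j^2)$, we have $\|R\|\le C(1+|t|)$. The matrix $\Gamma$ is positive definite, so $K=hM_0^{-1}h$ has norm at most $\Sigma$. For small $\Sigma_0$, $M$ is therefore invertible, with

$$
M^{-1}=M_0^{-1}-M_0^{-1}hR(I+KR)^{-1}hM_0^{-1},\qquad hM^{-1}=(I+KR)^{-1}hM_0^{-1}.
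$$

**Bilinear estimates.** For a constant vector $v$ put $g_v=|hM_0^{-1}v|$ and $[v]=\bar v^T(\Gamma\oplus\Gamma)^{-1}v$. Since $\partial_\xi M_0=-2h^2$, we have $\partial_\xi(\bar v^TM_0^{-1}v)=2g_v^2$. Hence

$$
\int_{\mathbb R}g_v^2\,d\xi=\tfrac12[v],\qquad g_v^2\le\Sigma\,[v]. \tag{4.1}
$$

For $n\ge1$ we have $\partial_\xi^nM=hR_nh$ with $\|R_n\|\le C_n$. Also $\|hM^{-1}h\|\le1$ and $|hM^{-1}v|\le2g_v$, and the same bounds hold for $M^T$. It follows that

$$
|v^T(M^{-1}-M_0^{-1})v'|\le C(1+|t|)g_vg_{v'},\qquad |\partial_\xi^n(v^TM^{-1}v')|\le C_ng_vg_{v'}\quad(n\ge1). \tag{4.2}
$$

Let $v_s=((s+\kappa_l)^{-1})_l$, placed in either block. The matrix $\Gamma$ is the Gram matrix of the functions $(s+\kappa_l)^{-1}$ in the Hardy space of the right half-plane. Orthonormalizing them gives

$$
[v_s]=\sum_l\frac{2\kappa_l}{|s+\kappa_l|^2}\prod_{j<l}\Big|\frac{s-\kappa_j}{s+\kappa_j}\Big|^2 .
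$$

Thus $[v_s]\le C\Sigma/|s|^2$ for $|s|\ge2\Sigma$, and $[\mathbf 1]=2\Sigma$. We have $\mathcal E-1=v_s^Te$, $s\mathcal O=(sv_s)^To$ and $|v^TM_0^{-1}v'|^2\le[v][v']$. So (4.1) and (4.2) give (a).

**The solution at $t=0$.** The point $z=0$ is $s=i$, and $|\omega(-i)|=\Pi$. So, up to a constant phase,

$$
U_{\mathcal K}=2\,\mathcal B(\infty)/\mathcal B(-i).
$$

Let $G=g_{\mathbf 1}^2+g_{v_{-i}}^2$. By (4.1), $\int G\,d\xi\le C\Sigma$ and $G\le C\Sigma^2$. By (a) and (4.2), $|\partial_\xi^nU_{\mathcal K}|\le C_nG$ for $n\ge1$.

Let $\mathcal E_0$ be the function $\mathcal E$ formed with $e^0=-(\Gamma+d)^{-1}\mathbf 1$. As $M_0$ is block diagonal, (4.2) gives $\mathcal B(\infty)=1+O(G)$ and $\mathcal B(-i)=\mathcal E_0(-i)+O(G)$. Since $\mathcal E_0(\kappa_j)=-d_je^0_j$, partial fractions give

$$
\mathcal E_0(s)\mathcal E_0(-s)=1-\sum_j\frac{2\kappa_jd_j(e_j^0)^2}{\kappa_j^2-s^2}.
$$

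At $s=i$ this shows $|\mathcal E_0(-i)|^2=1+O(G)$. Hence $\big||U_{\mathcal K}|-2\big|\le CG$, and (b) follows by integration. ∎

*Proof of Theorem 2.2 and of the lower bound in Theorem 2.1.* Take $\kappa_j=\sqrt{j\pi/4T}$ for $1\le j\le N$. Then $\Sigma\le N^{3/2}T^{-1/2}$, and all $\gamma_j$ are $2T$-periodic at fixed $\xi$. Lemmas 4.1 and 4.2(b) give Theorem 2.2.

For the lower bound, choose $N=\lfloor c_0\varepsilon^{2/3}T^{1/3}\rfloor$ with a small absolute constant $c_0$. If $N=0$, use the plane wave. ∎

### 4.3. An unbounded solution

**Lemma 4.3.** *Fix $\mathcal K$. Let $\mathcal K'$ range over finite sets with an even number $N'$ of elements and sum $\Sigma'\to0$. Then $U_{\mathcal K'\cup\mathcal K}\to U_{\mathcal K}$ locally uniformly with all derivatives, uniformly in $N'$.*

*Proof.* Let $A',B'$ solve (3.3) for $\mathcal K'$. By Lemma 4.2(a) we can normalize them so that $A'$, $B'$, $A'^*$ and $B'^*$, each divided by $(z-1)^{N'}$, tend to $1$ at every $z\neq1$, including $z=\infty$. The convergence is locally uniform in $(\xi,t)$, with all $\xi$-derivatives. Set

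$$
A=PA'+QB'^*,\qquad B=PB'+zQA'^*,\qquad \deg P\le N,\quad\deg Q\le N-1 .
$$

By (3.3) and (3.5), this pair satisfies the conditions at $\beta_0$ and at the nodes of $\mathcal K'$. Since $N'$ is even, the signs attached to $\mathcal K$ are unchanged in the union.

The remaining conditions are $2N$ linear equations for the $2N+1$ coefficients of $(P,Q)$. Divided by $(z-1)^{N'}$, they converge to the equations of $\mathcal K$ for the pair $(P+Q,\ P+zQ)$. Such pairs are exactly those with $A(1)=B(1)$, so by Lemma 3.1 the limiting system has rank $2N$. By Cramer's rule, $(P,Q)$ and hence (3.4) converge with all $\xi$-derivatives. The time derivatives converge by (3.1). ∎

*Proof of Theorem 2.3.* Start from $\mathcal K_0=\emptyset$ and $T_0=1$. Given $\mathcal K_{n-1}$ and $T_{n-1}$, choose $\Sigma_n\le2^{-n}c_0\varepsilon$ below every element of $\mathcal K_{n-1}$. By Lemma 4.3 we can take it so small that adjoining any even number of elements with sum at most $\Sigma_n$ changes the solution by at most $2^{-n}$ in the $C^n$ norm on $\{|\xi|\le n,\ |t|\le T_{n-1}+n\}$.

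Let $T_n$ be a large odd multiple of $T_{n-1}$. Let $N_n$ be the largest even integer with $N_n^{3/2}T_n^{-1/2}\le\Sigma_n$. For $T_n$ large enough, $N_n\ge\max\{2,\ n\,\delta(T_n)T_n^{1/3}\}$. Form $\mathcal K_n$ by adjoining $\sqrt{j\pi/4T_n}$, $1\le j\le N_n$.

The solutions $U_{\mathcal K_n}$ converge locally with all derivatives to a solution $U$. Lemma 4.2(b) and Fatou's lemma give $\mathcal N\le\varepsilon$. Lemma 4.1 applies to $\mathcal K_n$ at time $T_n$, and the later steps change the value there by at most $1$. So $|U|\ge4N_n$ at $\xi=0$, $t=T_n$. The upper bound of Theorem 2.1, proved below, holds for each $U_{\mathcal K_n}$ and passes to the limit. ∎

## 5. Height bounds for CLL-NLS waves

### 5.1. Eigenfunctions for the Lax pair

Let $U$ be any admissible solution of (3.1) with $\mathcal N\le\varepsilon\le\varepsilon_0$. At $t=0$, both $\big\||U|-2\big\|_\infty$ and $\|U_y\|_\infty$ are at most $\varepsilon$. Put

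$$
k=\beta^2-1,\qquad \Theta=k(y+4t)+2k^2t,\qquad S_W=\begin{pmatrix}\beta&W\\ \bar W&\beta\end{pmatrix}.
$$

A direct calculation gives

$$
X(U)\,S_{U/2}=-i\big(\beta^2-\tfrac14|U|^2\big)S_{U/2}\,\sigma_3 . \tag{5.1}
$$

Let $\Omega$ be the closed first quadrant without the point $\beta=1$, and let $W_\pm=U(\pm\infty)/2$. For $\beta\in\Omega$, the usual Volterra equations define Jost solutions $m_-e^{-i\Theta}$ and $m_+e^{i\Theta}$ with

$$
m_-\to(\beta,\bar W_-)^T\quad(y\to-\infty),\qquad m_+\to(W_+,\beta)^T\quad(y\to+\infty).
$$

They are smooth on $\Omega$ and analytic in its interior. They solve both Lax equations, because $V-2(\beta^2+1)X\to0$ as $y\to\pm\infty$.

Define $\mathsf a(\beta)$ by $\det(m_-,m_+)=k\,\mathsf a$. For real $k$, define $\mathsf b(\beta)$ by

$$
m_-=\mathsf a\,m_+'+\mathsf b\,e^{2i\Theta}m_+, \tag{5.2}
$$

where $m'_+e^{-i\Theta}$ is the solution with $m_+'\to(\beta,\bar W_+)^T$ as $y\to+\infty$. Both coefficients are independent of $(y,t)$. The properties in Section 3.1 give the following.

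- For real $\beta$: $m_+'=\sigma_1\bar m_+$, $|\mathsf a|^2-|\mathsf b|^2=1$, and the two components of $m_+$ have different moduli.
- For imaginary $\beta$: $|m_\pm|^2=1+|\beta|^2$ and $|\langle m_-,m_+\rangle|=|\mathsf b|(1+|\beta|^2)$.

We also use the variable

$$
w=\frac{\beta-1}{\beta+1},\qquad k=\frac{4w}{(1-w)^2}.
$$

It maps the first quadrant onto the upper half of the unit disc, with $\beta=\infty$ going to $w=1$. Finally, set

$$
\mu_-=\tfrac14\int_{-\infty}^y(|U|^2-4)\,dy',\qquad \mu_+=\tfrac14\int_y^\infty(|U|^2-4)\,dy'.
$$

**Lemma 5.1.** *(i) At each fixed $(y,t)$, as $\beta\to\infty$ in $\Omega$,*

$$
m_-=e^{i\mu_-}(\beta,\bar U/2)^T+O(\beta^{-1}),\qquad m_+=e^{i\mu_+}(U/2,\beta)^T+O(\beta^{-1}).
$$

*In particular $\mu=\mu_-+\mu_+$ is conserved, and $|\mu|\le C\varepsilon$.*

*(ii) For $t=0$ and $|k|\le\frac12$, $(m_-,m_+)=S_{U/|U|}Y$ with $\det Y=\mathsf a$ and $\|Y\|\le Ce^{C\varepsilon/|k|}$.*

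*(iii) For real $\beta\in\Omega$, $e^{-i\mu}\mathsf a=e^{\ell_0}$ with $\ell_0$ continuous and $|\ell_0|+\log(|\mathsf a|+|\mathsf b|)\le C\varepsilon/|k|$. For imaginary $\beta$, $|\mathsf b|\le C\varepsilon/|k|$.*

*(iv) For $0<\varrho\le\frac1{10}$, $\ \int_0^\pi\big|\log|\mathsf a|\big|_{w=\varrho e^{i\vartheta}}\,d\vartheta\le C\varepsilon/\varrho$.*

*Proof.* We treat $m_-$; the argument for $m_+$ is the same.

**The range $|k|\ge\frac14$.** Let $t=0$, $W=U/2$ and $k_1=\beta^2-|W|^2$, so that $|k_1|\ge|k|/2$. Write $m_-=e^{i\mu_-}S_W(Y_1,Y_2)^T$. By (5.1),

$$
\partial_y\binom{Y_1}{Y_2}=\big(\operatorname{diag}(0,2ik_1)+R\big)\binom{Y_1}{Y_2},\qquad R=\frac1{k_1}\begin{pmatrix}W\bar W_y&-\beta W_y\\-\beta\bar W_y&\bar WW_y\end{pmatrix},
$$

with $(Y_1,Y_2)\to(1,0)$ at $-\infty$. The diagonal entries of $R$ have $L^1$ norm $O(\varepsilon/|k|)$, and the others have $L^1$ norm $O(\varepsilon|k|^{-1/2})$. Since $\operatorname{Im}k_1\ge0$, Gronwall's inequality gives $Y_2=O(\varepsilon|k|^{-1/2})$ and $Y_1=1+O(\varepsilon/|k|)$. In

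$$
Y_2(y)=\int_{-\infty}^y\exp\Big(2i\int_{y'}^yk_1\Big)(R_{21}Y_1+R_{22}Y_2)\,dy'
$$

we integrate the first term by parts, using $\|U_{yy}\|_{L^1}\le\varepsilon$. This improves the bound to $Y_2=O(\varepsilon|k|^{-3/2})$. Letting $y\to+\infty$ gives

$$
e^{-i\mu}\mathsf a=1+O(\varepsilon/|k|),\qquad \mathsf b=O(\varepsilon/|k|).
$$

This proves (iii) in this range. The same computation applies at any time for large $\beta$, with constants depending on the solution. That gives (i).

**The range $|k|\le\frac12$.** Let $t=0$ and $W=U/|U|$, and write $m_-=S_W(Y_1,Y_2)^T$. By (5.1) applied to $2W$, the system has matrix $\operatorname{diag}(0,2ik)+R$, now with

$$
R=S_W^{-1}\big[(X(U)-X(2W))S_W-\partial_yS_W\big],\qquad \|R\|_{L^1}\le C\varepsilon/|k| .
$$

Gronwall's inequality gives $|Y_1|+|Y_2|\le e^{C\varepsilon/|k|}$. This proves (ii). It also bounds $|\mathsf a|$, and $|\mathsf a|+|\mathsf b|$ for real $\beta$, by $e^{C\varepsilon/|k|}$.

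For real $\beta$ we have $|Y_1|^2-|Y_2|^2=1$. Therefore

$$
\int_{\mathbb R}\big(R_{11}+R_{12}Y_2/Y_1\big)\,dy
$$

is a continuous logarithm of $\mathsf a$, of size $O(\varepsilon/|k|)$. It is the principal logarithm where the two ranges overlap. This completes (iii).

**Proof of (iv).** Let $J(\varrho)$ be the integral of $\log|\mathsf a|$ over the semicircle $|w|=\varrho$. There are no zeros of $\mathsf a$ on the real axis, so there are finitely many in each half-annulus $\varrho\le|w|\le\frac1{10}$. Except at their radii, $\varrho J'(\varrho)$ is the increment of $\arg\mathsf a$ along the semicircle.

On $|w|=\frac1{10}$ we have $\mathsf a=1+O(\varepsilon)$. The argument principle on the half-annulus then gives

$$
\varrho J'(\varrho)\le\operatorname{Im}\ell_0|_{w=-\varrho}-\operatorname{Im}\ell_0|_{w=\varrho}\le C\varepsilon/\varrho .
$$

Since $J$ is continuous, integration gives $J(\varrho)\ge-C\varepsilon/\varrho$. Together with $\log|\mathsf a|\le C\varepsilon/\varrho$, this proves (iv). ∎

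### 5.2. The upper bound in Theorem 2.1

Fix $(y,t)$ and set

$$
\Lambda=\max\{1,\varepsilon^{2/3}t^{1/3}\},\qquad \eta=\varepsilon/\Lambda .
$$

Then $\varepsilon/\eta=\Lambda$ and $t\eta^2\le\Lambda$. The first relation controls the scattering data for $|w|\ge\eta$, and the second controls the time evolution for $|w|\le4\eta$. We prove that $|U(y,t)|\le2+C\Lambda$.

**Step 1: a scalar function that encodes $|U|$.** Choose $|\nu|=1$ with $\nu^2\bar U(y,t)=|U(y,t)|$, and put $P_\pm=(\bar\nu,\nu)\,m_\pm(y,t)$. On the unit disc define

$$
Z(w)=\frac{\nu e^{-i\mu_-}P_-(\beta)}{\beta+1}\quad(\operatorname{Im}w>0),\qquad
Z(w)=\frac{\nu e^{i\mu_+}\overline{P_+(\bar\beta)}}{\beta+1}\quad(\operatorname{Im}w<0).
$$

By Lemma 5.1(i),

$$
Z=1+\frac{|U(y,t)|/2-1}{\beta}+O(\beta^{-2})\qquad(\beta\to\infty). \tag{5.3}
$$

In particular $Z$ is bounded on $\frac12\le|w|\le1$.

On $|w|=1$ the Gram matrix of the normalized vectors $m_\pm$ has norm $1+|\mathsf b|$. Hence $|Z(w)|^2+|Z(\bar w)|^2\le2(1+|\mathsf b|)$, which gives

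$$
|Z|\le2,\qquad \log|Z(w)Z(\bar w)|\le C\varepsilon|1-w|^2\qquad(|w|=1). \tag{5.4}
$$

For real $\beta$ we have $P_+\ne0$, and (5.2) gives $P_-=\mathsf a\bar P_++\mathsf be^{2i\Theta}P_+$. So the boundary values of $Z$ on the real diameter satisfy $Z_+=e^\ell Z_-$, where

$$
\ell=\ell_0+\log\Big(1+\frac{\mathsf b}{\mathsf a}\,e^{2i\Theta}\frac{P_+}{\bar P_+}\Big).
$$

The last term has modulus at most $-\log(1-|\mathsf b/\mathsf a|)=\log\big(|\mathsf a|(|\mathsf a|+|\mathsf b|)\big)$. By Lemma 5.1(iii),

$$
|\ell(s)|\le C\varepsilon(1-s)^2/|s|\qquad(0<|s|<1). \tag{5.5}
$$

**Step 2: removing the jump.** Let

$$
L(w)=\frac1{2\pi i}\int_{\eta\le|s|\le1}\frac{(1-w^2)\,\ell(s)}{(s-w)(1-sw)}\,ds,\qquad \tilde Z=Ze^{-L}.
$$

By the Plemelj formula, $\tilde Z$ is analytic in $\eta<|w|<1$. Also $L(1/w)=-L(w)$, so $\tilde Z(w)\tilde Z(\bar w)=Z(w)Z(\bar w)$ on the unit circle.

We have $|1-w^2|\le4|1-sw|$. For $w=\varrho e^{i\vartheta}$, use (5.5) and split the integral at $|s|=\varrho/2$ and $|s|=2\varrho$. This gives

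$$
|L(w)|\le C\frac\varepsilon\varrho\Big(\log\frac\varrho\eta+\log\frac2{|\sin\vartheta|}\Big)\le C\Lambda\log\frac2{|\sin\vartheta|}\qquad(\eta\le\varrho\le1). \tag{5.6}
$$

As $\beta\to\infty$ along $\arg\beta=\pm\pi/4$, both $|s-w|$ and $|1-sw|$ are at least $(1-s)/C$. On these rays, therefore,

$$
|L(w)|\le C\varepsilon\log(1/\eta)\,|1-w|\le C\Lambda|1-w|. \tag{5.7}
$$

**Step 3: comparison with an entire function.** Let $\Phi(\beta)$ be the transfer matrix of the Lax pair from $(y+4t,0)$ to $(y,t)$. Put $W=U/|U|$ at $(y+4t,0)$, and define the row vector

$$
\mathbf p(\beta)=(\bar\nu,\nu)\,\Phi(\beta)S_W .
$$

It is entire, and $|\mathbf p(\bar\beta)|=|\mathbf p(\beta)|$ by the conjugation symmetry. With $Y$ from Lemma 5.1(ii), evaluated at $(y+4t,0)$,

$$
(P_-,P_+)=\mathbf p\,Y\,e^{2ik^2t\sigma_3}.
$$

On the semicircles $|w|=2\eta$ and $|w|=4\eta$ we have

$$
\|Y\|\le e^{C\Lambda},\qquad \|Y^{-1}\|\le e^{C\Lambda}/|\mathsf a|,\qquad |k^2t|\le C\Lambda .
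$$

Define

$$
F(w)=\log^+\max\{|\tilde Z(w)|,|\tilde Z(\bar w)|\},\qquad F_0(w)=\log^+|\mathbf p| .
$$

Both are symmetric under $w\mapsto\bar w$. On those semicircles,

$$
|F-F_0|\le C\Lambda+\big|\log|\mathsf a|\big|+|L(w)|+|L(\bar w)| .
$$

Let $I(\varrho)$ and $I_0(\varrho)$ be the means of $F$ and $F_0$ over $|w|=\varrho$. By Lemma 5.1(iv) and (5.6), $|I-I_0|\le C\Lambda$ at $\varrho=2\eta$ and $\varrho=4\eta$. The function $F_0$ is subharmonic in the whole disc, so $I_0$ is nondecreasing. Thus

$$
I(4\eta)-I(2\eta)\ge-C\Lambda .
$$

The function $F$ is subharmonic in $\eta<|w|<1$, so $I$ is convex in $\log\varrho$. Hence also $I(1^-)-I(\frac12)\ge-C\Lambda$. By (5.4), (5.6) and dominated convergence, $I(1^-)\le C\Lambda$. We conclude that

$$
I(\tfrac12)\le C\Lambda . \tag{5.8}
$$

**Step 4: the behaviour at $w=1$.** The function $v(w)=\log|\tilde Z(w)\tilde Z(\bar w)|$ is subharmonic in $\frac12<|w|<1$. It is at most $2F$ on the inner circle. By (5.4), it is at most

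$$
C\varepsilon|1-w|^2=2C\varepsilon(1-\operatorname{Re}w)
$$

on the outer circle, away from $w=\pm1$. By (5.6), it has an integrable majorant in $\vartheta$ that is independent of $\varrho$. Applying the maximum principle in $\frac12<|w|<\varrho$ and letting $\varrho\to1$, we see that $v$ lies below the Poisson integral of these boundary bounds.

The outer circle contributes at most $2C\varepsilon(1-\operatorname{Re}w)$. For $|w|\ge\frac34$, the Poisson kernel of the inner circle is at most $C(1-|w|)$. So (5.8) gives $v(w)\le C\Lambda|1-w|$ near $w=1$.

Finally, let $\beta\to\infty$ along $\arg\beta=\pi/4$. By (5.3) and (5.7),

$$
\frac{|U(y,t)|-2}{\sqrt2\,|\beta|}+O(|\beta|^{-2})=\log|Z(w)Z(\bar w)|\le\frac{C\Lambda}{|\beta|}.
$$

Therefore $|U(y,t)|\le2+C\Lambda$. This completes the proofs of Theorems 2.1 and 2.3. ∎

### 5.3. The stable side

*Proof of Theorem 2.4.* We use the classical energy method for nonzero backgrounds [18]. As long as $r\neq0$, write $u=\sqrt\rho\,e^{i\phi}$, $\rho=c^2+n$ and $v=\phi_x$. Set

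$$
E=\int\Big[\big(\partial_x\sqrt\rho\big)^2+\rho v^2+\tfrac12(a-1-v)n^2\Big]dx .
$$

Equation (1.1) becomes

$$
n_t-(2a+c^2)n_x=-\partial_x\frac{\delta E}{\delta v},\qquad v_t-(2a+c^2)v_x=-\partial_x\frac{\delta E}{\delta n}.
$$

So $E$ is conserved. Initially $E\le C\varepsilon^2$. While $\|n\|_\infty\le\min\{c^2/2,\ c\sqrt{a-1}\}$, we have

$$
\tfrac12|v|n^2\le\tfrac12\rho v^2+\frac{n^4}{8\rho}\le\tfrac12\rho v^2+\tfrac14(a-1)n^2 .
$$

Hence $\|n\|_\infty^2\le C\|n\|_{H^1}^2\le CE\le C\varepsilon^2$. For small $\varepsilon$, continuity in time keeps the assumed bound in force, and the theorem follows. ∎

## 6. Conclusions

The RWs of [7, 8] need $a<1$. We have shown that waves higher than $(2N+1)c$, for every $N$, also grow from arbitrarily small perturbations at $a=1$, where the linearized problem has no growth at all. Theorem 2.4 shows that the range cannot be extended to any $a>1$. At the threshold the optimal height is of order $1+\varepsilon^{2/3}T^{1/3}$, and a single solution can approach this rate along a sequence of times.

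The exponent reflects a balance between two costs. A family of $N$ breathers with spectral parameters of order $\kappa$ requires a perturbation of size $N\kappa$, and its phases need a time $N/\kappa^2$ to align.

Our law is sharp up to constant factors and refers to the integrable size $\mathcal N$. The best constant, and the corresponding exponent for perturbations that are small only in the energy norm, remain open.

## References

1. D. H. Peregrine, J. Austral. Math. Soc. Ser. B 25 (1983), 16.
2. N. Akhmediev, A. Ankiewicz, J. M. Soto-Crespo, Phys. Rev. E 80 (2009), 026601.
3. F. Baronio, S. Chen, P. Grelu, S. Wabnitz, M. Conforti, Phys. Rev. A 91 (2015), 033804.
4. H. H. Chen, Y. C. Lee, C. S. Liu, Phys. Scr. 20 (1979), 490.
5. A. Kundu, J. Math. Phys. 25 (1984), 3433.
6. H. N. Chan, K. W. Chow, D. J. Kedziora, R. H. J. Grimshaw, E. Ding, Phys. Rev. E 89 (2014), 032914.
7. Y. Zhang, L. Guo, A. Chabchoub, J. He, *Higher-order rogue wave dynamics for a derivative nonlinear Schrödinger equation*, arXiv:1409.7923.
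8. B. Yang, J. Chen, J. Yang, *Rogue waves in the generalized derivative nonlinear Schrödinger equations*, arXiv:1912.05589.
9. J. Chen, D. E. Pelinovsky, Phys. Rev. E 103 (2021), 062206.
10. O. C. Wright, *Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schrödinger equation*, Stud. Appl. Math. (2020).
11. L. Molinet, T. Tanaka, *Local well-posedness for the derivative nonlinear Schrödinger equation with nonvanishing boundary conditions*, arXiv:2505.20883.
12. H. Steudel, J. Phys. A 36 (2003), 1931.
13. S. Xu, J. He, L. Wang, *The Darboux transformation of the derivative nonlinear Schrödinger equation*, arXiv:1109.0674.
14. I. Kay, H. E. Moses, J. Appl. Phys. 27 (1956), 1503.
15. J. Satsuma, N. Yajima, Prog. Theor. Phys. Suppl. 55 (1974), 284.
16. D. Bilman, P. D. Miller, Comm. Pure Appl. Math. 72 (2019), 1722.
17. P. Gérard, S. Grellier, *The cubic Szegő equation and Hankel operators*, Astérisque 389 (2017).
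18. P. E. Zhidkov, *Korteweg-de Vries and Nonlinear Schrödinger Equations: Qualitative Theory*, Lecture Notes in Math. 1756, Springer, 2001.
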